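\documentclass[reqno,11pt]{amsart}

\usepackage[a4paper,left=23mm,right=23mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Nzero}{N^{s,p,\delta}(\Omega)}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title[Functions with zero nonlocal gradient via balayage]{An elementary proof of the characterization of functions with zero nonlocal gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

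\begin{document}

\begin{abstract}
A theorem of Kreisbeck and Sch\"onberger identifies the functions with vanishing finite-horizon fractional gradient on a bounded $C^{1,1}$-domain by their values in a collar and their average. Its proof depends on the $L^p$-theory of pseudo-differential boundary-value problems on nonsmooth domains. We give a short proof that needs no regularity theory. The collar values are swept into the domain, the resulting density is compared with its explicit counterpart for an interior ball, and a smooth error is removed by the Fredholm alternative. The argument covers the full range of exponents, adds the case $p=1$, and yields a sharp pointwise bound near the boundary.
\end{abstract}

\maketitle

\section{Introduction}

On a connected open set, only the constants have zero gradient. The situation is different for the finite-horizon fractional gradient $D^s_\delta$ of order $s\in(0,1)$ and horizon $\delta>0$, which was introduced by Bellido, Cueto \& Mora-Corral~\cite{BCM23}, see also~\cite{CKS23}. On a bounded domain $\Omega\subset\R^n$, this operator acts on functions defined on $\Omega_\delta=\Omega+B_\delta(0)$, and so it also sees their values in the collar $\Gamma_\delta=\Omega_\delta\setminus\overline\Omega$. Kreisbeck \& Sch\"onberger~\cite{KrS24} discovered that
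\[
\Nzero=\{h\in L^p(\Omega_\delta): D^s_\delta h=0\text{ in }\Omega\}
\]
has infinite dimension, and they determined all of its elements. Their result underlies a nonlocal Poincar\'e inequality~\cite{KrS24} and a lifting operator for collar data~\cite{FLP26}. The purpose of this note is to prove it by elementary means.

\medskip

\textbf{Characterization of $\Nzero$.} One has $D^s_\delta h=\nabla(Q^s_\delta*h)$ with a truncated Riesz kernel $Q^s_\delta$. The task is therefore to solve, for given $c\in\R$ and $g\in L^p(\Gamma_\delta)$, the problem
\begin{equation}\label{C}\tag{C}
Q^s_\delta*h=c\quad\text{a.e.~in }\Omega,\qquad h=g\quad\text{a.e.~in }\Gamma_\delta.
\end{equation}
For a bounded $C^{1,1}$-domain $\Omega$, \cite[Theorem~3.8 and Proposition~3.12]{KrS24} assert the following:
\begin{itemize}
\item[$(i)$] If $1<p<\frac{2}{1-s}$, then \eqref{C} has exactly one solution in $L^p(\Omega_\delta)$ for all $c$ and $g$, and these solutions make up $\Nzero$.\smallskip
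\item[$(ii)$] If $\frac{2}{1-s}\le p<\infty$, then $\Nzero=N^{s,2,\delta}(\Omega)\cap L^p(\Omega_\delta)$.
\end{itemize}
Theorem~\ref{th:main} below contains both statements. It also covers $p=1$ and provides the estimate
\begin{equation}\label{eq:pointwise}
|h(x)|\le \frac{C}{\dist(x,\partial\Omega)^{a}}\Bigl(|c|+\int_{\Gamma_\delta}\frac{|g(y)|}{|x-y|^{n-a}}\,dy\Bigr)\quad\text{for a.e.~}x\in\Omega,\qquad a:=\frac{1-s}{2}.
\end{equation}
The critical exponent $\frac2{1-s}=\frac1a$ then arises from Hardy's inequality.

\medskip

\textbf{Strategy of the proof.} The kernel $Q^s_\delta$ differs from the Riesz kernel of order $2a$ by a smooth function. For the Riesz kernel and $c=0$, problem \eqref{C} is the classical problem of balayage, or sweeping: one looks for a density in $\Omega$ that has the same potential there as $g$. For a ball, this density is explicit. For $g\ge0$, the maximum principle shows that it can only decrease on the ball when the ball is enlarged to $\Omega$. Choosing an interior tangent ball for each point gives a bound of the form \eqref{eq:pointwise}. The smooth part of the kernel is a compact perturbation, and uniqueness follows from existence by duality.

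Apart from textbook analysis, we use only the basic properties of the space $\dot H^a(\R^n)$ stated in Section~\ref{sec:energy}. No result of~\cite{KrS24} enters the proof.

\medskip

\textbf{Relation to earlier work.} In~\cite{KrS24}, problem \eqref{C} is turned into a Dirichlet problem for the operator with symbol $1/\widehat Q^s_\delta$, which is solved with the resolvent theory of Grubb~\cite{Gru23} and the regularity theory of Abels \& Grubb~\cite{AbG23}. A second argument in~\cite{KrS24}, for $p=2$, already treats the truncation as a perturbation, and then invokes boundary regularity for the fractional Laplacian. More recently, Bellido, Garc\'ia-S\'aez \& Sch\"onberger~\cite{BGS26} inverted the Riesz potential on smooth domains by means of the transmission spaces of~\cite{Gru15}. Global Sobolev estimates for the fractional Laplacian can also be derived from Green function bounds, see e.g.~\cite{AFLY,MaY26}. None of these results is needed here.

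The individual tools in our proof are classical. The formula for the ball and its derivation by inversion are due to M.~Riesz~\cite{Rie38}, see also~\cite{BGR61,Lan72}. Our expression for the swept density is an analytic form of the Ikeda--Watanabe formula~\cite{IkW62}. Comparison with the complement of a tangent ball is a familiar way to obtain boundary estimates~\cite{ChS98,Kul97,RoS14}, and the Hardy inequality we use goes back to Strichartz~\cite{Str67}. The contribution of this note is to show that these tools suffice for the characterization.

\medskip

\textbf{Outline.} Section~\ref{sec:prelim} fixes the setting and contains two auxiliary lemmas. We construct the sweeping operator in Section~\ref{sec:sweep} and prove the characterization in Section~\ref{sec:char}. Section~\ref{sec:sharp}, which is not needed for that proof, shows that the exponents cannot be improved.

\section{Preliminaries}\label{sec:prelim}

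\subsection{Notation}
Throughout, $n\ge1$, $s\in(0,1)$, $\delta>0$ and $a=\frac{1-s}2$. Note that $0<2a<1\le n$ and $\frac1a>2$. Functions given on a subset of $\R^n$ are extended by zero. We write $\one_E$ for the indicator function of a set $E$, $v^+=\max\{v,0\}$, $p'$ for the dual exponent of $p$, and $\sigma_{n-1}$ for the measure of the unit sphere $\Sph$. The Fourier transform is $\widehat f(\xi)=\int_{\R^n} f(x)e^{-2\pi ix\cdot\xi}\,dx$. Constants $C>0$ may vary from line to line, but do not depend on the functions being estimated.

The set $\Omega\subset\R^n$ is a bounded, connected, open set with $C^{1,1}$-boundary, and $d:=\dist(\cdot,\partial\Omega)$. We use two standard properties of such a set:
\begin{itemize}
\item[(G1)] There is an $r_0>0$ such that every $x\in\Omega$ lies in a ball $B_r(z)\subset\Omega$ with $r\ge r_0$ and $r-|x-z|=d(x)$.\smallskip
\item[(G2)] The boundary $\partial\Omega$ is covered by finitely many rotated graphs $\Sigma_j$ of Lipschitz functions $\R^{n-1}\to\R$ (points, if $n=1$). In particular, it is a null set.
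\end{itemize}
In (G1), $r_0$ is the radius in the uniform interior ball condition. If $d(x)<r_0$, one takes the interior tangent ball at a boundary point closest to $x$, and otherwise $B_{d(x)}(x)$.

\subsection{The nonlocal gradient and its kernel}
Let $w_\delta=\overline w_\delta(|\cdot|)\in C_c^\infty(B_\delta(0))$ be non-negative, radially non-increasing and equal to $1$ near the origin. With a constant $c_{n,s,\delta}>0$, set
\[
\rho^s_\delta(x)=c_{n,s,\delta}\frac{w_\delta(x)}{|x|^{n+s-1}}\qquad\text{and}\qquad Q(x)=Q^s_\delta(x)=c_{n,s,\delta}\int_{|x|}^\infty\frac{\overline w_\delta(t)}{t^{n+s}}\,dt.
\]
The kernel $Q$ is radial, integrable and supported in $B_\delta(0)$. The nonlocal divergence of a field $\psi\in C^\infty(\R^n;\R^n)$ is
\[
\Div^s_\delta\psi(x)=\int_{\R^n}\bigl(\psi(x)-\psi(y)\bigr)\cdot\frac{x-y}{|x-y|^2}\,\rho^s_\delta(x-y)\,dy,
\]
and the weak nonlocal gradient $D^s_\delta$ is defined by duality. Thus, for $p\in[1,\infty]$,
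\[
\Nzero=\Bigl\{h\in L^p(\Omega_\delta):\int_{\Omega_\delta}h\,\Div^s_\delta\psi\,dx=0\ \text{ for all }\psi\in C_c^\infty(\Omega;\R^n)\Bigr\},
\]
and this space carries the norm of $L^p(\Omega_\delta)$.

Let $I$ be the Riesz kernel of order $2a$, that is, the positive multiple of $|x|^{2a-n}$ with Fourier transform $|2\pi\xi|^{-2a}$. A change of $c_{n,s,\delta}$ leaves $\Nzero$ unchanged and only rescales the constant $c$ in \eqref{C}. We may therefore assume that $I(x)=c_{n,s,\delta}\int_{|x|}^\infty t^{-n-s}\,dt$. Then
\begin{equation}\label{eq:split}
0\le Q\le I\qquad\text{and}\qquad Q=I+R\quad\text{with }R\in C^\infty(\R^n),
\end{equation}
because $R(x)=c_{n,s,\delta}\int_{|x|}^\infty(\overline w_\delta(t)-1)t^{-n-s}\,dt$ is constant near the origin.

The next two facts are known from~\cite{BCM23,CKS23,KrS24}. We include the short proofs.

\begin{lemma}[Properties of $Q$]\label{le:Q}\leavevmode
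\begin{itemize}
\item[$(i)$] A function $h\in L^p(\Omega_\delta)$ belongs to $\Nzero$ if and only if $Q*h$ is a.e.~constant in $\Omega$.
\item[$(ii)$] It holds that $\int_{\R^n}v\,(Q*v)\,dx>0$ for all $v\in L^2(\R^n)\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\nabla Q(x)=-\rho^s_\delta(x)x/|x|^2$. Integrate $Q(x-y)\Div_y(\psi(y)-\psi(x))$ by parts over $\R^n\setminus B_\varepsilon(x)$. The boundary term is $O(\varepsilon^{1-s})$, so that
\begin{equation}\label{eq:div}
Q*\Div\psi=\Div^s_\delta\psi\qquad\text{for all }\psi\in C^\infty(\R^n;\R^n).
\end{equation}
Hence, $\int_{\Omega_\delta} h\Div^s_\delta\psi\,dx=\int_\Omega(Q*h)\Div\psi\,dx$ for $\psi\in C_c^\infty(\Omega;\R^n)$. This gives $(i)$, as $\Omega$ is connected.

For $\xi\ne0$, we evaluate \eqref{eq:div} at the origin with $\psi(y)=\xi\sin(2\pi y\cdot\xi)$. In polar coordinates,
\[
2\pi|\xi|^2\,\widehat Q(\xi)=c_{n,s,\delta}\int_{\Sph}|\omega\cdot\xi|\int_0^\infty\frac{\overline w_\delta(t)}{t^{1+s}}\sin\bigl(2\pi t|\omega\cdot\xi|\bigr)\,dt\,d\omega.
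\]
The function $\overline w_\delta(t)t^{-1-s}$ is non-increasing, and strictly decreasing near $0$. Pairing each positive half-period of the sine with the next negative one shows that the inner integral is positive when $\omega\cdot\xi\ne0$. Thus $\widehat Q(\xi)>0$, and $(ii)$ follows from Plancherel's theorem.
\end{proof}

\subsection{The energy space}\label{sec:energy}
Let $J$ be the positive multiple of $|x|^{-n-2a}$ for which
\[
(-\Delta)^a\psi(x)=\int_{\R^n}\bigl(\psi(x)-\psi(y)\bigr)J(x-y)\,dy
\]
has the symbol $|2\pi\xi|^{2a}$, so that $I*(-\Delta)^a\psi=\psi$ for $\psi\in C_c^\infty(\R^n)$. We set
\[
\Ecal(v,w)=\frac12\int_{\R^n}\int_{\R^n}\bigl(v(x)-v(y)\bigr)\bigl(w(x)-w(y)\bigr)J(x-y)\,dy\,dx.
\]
The homogeneous Sobolev space $X=\dot H^a(\R^n)=\{v\in L^{2n/(n-2a)}(\R^n):\Ecal(v,v)<\infty\}$ is a Hilbert space with inner product $\Ecal$. It embeds continuously into $L^{2n/(n-2a)}(\R^n)$ and contains $C_c^\infty(\R^n)$ as a dense subspace, see~\cite[Section~3]{BGV21}. The weak form of $(-\Delta)^a(I*f)=f$ reads
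\begin{equation}\label{eq:E1}
I*f\in X\quad\text{and}\quad\Ecal(I*f,v)=\int_{\R^n}fv\,dx\qquad\text{for }f\in L^1(\R^n)\cap L^2(\R^n),\ v\in X.
\end{equation}
It follows from Plancherel's theorem and the Hardy--Littlewood--Sobolev inequality~\cite[Chapter~V]{Ste70}.

Two further properties can be read off from the integrand of $\Ecal$. First, $v\in X$ implies $v^+\in X$ and $\Ecal(v^+,v^+)\le\Ecal(v,v^+)$, which gives the maximum principle
\begin{equation}\label{eq:E2}
\Ecal(v,v^+)\le0\quad\Longrightarrow\quad v\le0\ \text{ a.e.~in }\R^n.
\end{equation}
Second, if $w\in X$ vanishes a.e.~in an open set $U$, then $J*w$ is continuous in $U$ by dominated convergence, and
\begin{equation}\label{eq:E3}
\Ecal(w,v)=-\int_U(J*w)\,v\,dx\qquad\text{for all }v\in X\text{ with }v=0\text{ a.e.~in }U^c.
\end{equation}

\subsection{Estimates involving the distance function}
The restriction on $p$ comes only from the following lemma, whose last part is proven by Schur's test.

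\begin{lemma}[Hardy-type estimates]\label{le:hardy}
Let $p\in(1,\frac1a)$. Then:
\begin{itemize}
\item[$(i)$] $d^{-a}\in L^p(\Omega)$, and in particular, $d^{-a}\in L^2(\Omega)$;
\item[$(ii)$] $I*(\one_\Omega d^{-a})$ is bounded on $\Omega$;
\item[$(iii)$] $\norm{d^{-a}\,(|\cdot|^{a-n}*|f|)}_{L^p(\Omega)}\le C\norm{f}_{L^p(\R^n)}$ for all $f\in L^p(\R^n)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (G2), we have $d^{-a}\le\sum_j\dist(\cdot,\Sigma_j)^{-a}$. The graph of a Lipschitz function $\gamma$ is flattened by the volume-preserving bi-Lipschitz map $(x',x_n)\mapsto(x',x_n-\gamma(x'))$. It therefore suffices to prove the claims with $|x_n|$ in place of $d(x)$ and a cube in place of $\Omega$. Then $(i)$ is clear. By scaling,
\[
\int_{\R^{n-1}}|x-y|^{\alpha-n}\,dy'=C_\alpha|x_n-y_n|^{\alpha-1}\qquad\text{for }\alpha\in(0,1).
\]
The case $\alpha=2a$ gives $(ii)$, since $|x_n-y_n|^{2a-1}|y_n|^{-a}\le|x_n-y_n|^{a-1}+|y_n|^{a-1}$. The case $\alpha=a$ and another scaling give
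\begin{equation}\label{eq:schur}
\int_{\R^n}|x-y|^{a-n}|y_n|^{-\beta}\,dy=C_\beta|x_n|^{a-\beta}\qquad\text{for }\beta\in(a,1).
\end{equation}
Both $\frac1p$ and $a+\frac1{p'}$ lie in $(a,1)$. H\"older's inequality and \eqref{eq:schur} with $\beta=\frac1p$ yield
\[
\Bigl(|x_n|^{-a}\int_{\R^n}|x-y|^{a-n}|f(y)|\,dy\Bigr)^p\le C|x_n|^{-a-1/p'}\int_{\R^n}|x-y|^{a-n}|y_n|^{1/p'}|f(y)|^p\,dy.
\]
Integrating in $x$ and using \eqref{eq:schur} with $\beta=a+\frac1{p'}$ proves $(iii)$.
\end{proof}

\section{Characterization of functions with zero nonlocal gradient}

\subsection{Sweeping onto $\Omega$}\label{sec:sweep}
We begin with Riesz's formula for sweeping a point mass onto a ball~\cite{Rie38}, which we prove for completeness.

\begin{lemma}[Sweeping onto a ball]\label{le:ball}
Let $B=B_r(z)$, $y\notin\overline B$ and
\[
P_B(x,y)=\kappa\,\Bigl(\frac{|y-z|^2-r^2}{r^2-|x-z|^2}\Bigr)^a\frac1{|x-y|^n}\quad\text{for }x\in B,\qquad\kappa=\frac{2\sin(\pi a)}{\pi\sigma_{n-1}}.
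\]
Then $\int_BI(x_0-x)P_B(x,y)\,dx=I(x_0-y)$ for every $x_0\in B$.
\end{lemma}

\begin{proof}
We may take $z=0$. Let us first show that
\begin{equation}\label{eq:equilibrium}
\int_B(r^2-|x|^2)^{-a}|x-x_0|^{2a-n}\,dx=\frac1\kappa\qquad\text{for all }x_0\in B.
\end{equation}
For $\omega\in\Sph$, write $r^2-|x_0+t\omega|^2=(\lambda+t)(\mu-t)$ with $\lambda,\mu>0$. The substitution $\tau=\frac{t^2}{(\lambda+t)(\mu-t)}$ maps each of $(-\lambda,0)$ and $(0,\mu)$ bijectively onto $(0,\infty)$. The two preimages $t_\pm$ of $\tau$ are the roots of a quadratic equation, which shows $|t_+t_-|=\lambda\mu\frac{\tau}{1+\tau}$. Hence,
\[
\int_{-\lambda}^\mu\frac{|t|^{2a-1}\,dt}{(\lambda+t)^a(\mu-t)^a}=\int_0^\infty\tau^a\,\frac{d}{d\tau}\log|t_+t_-|\,d\tau=\int_0^\infty\frac{\tau^{a-1}}{1+\tau}\,d\tau=\frac{\pi}{\sin(\pi a)}.
\]
Integration over $\omega$ gives twice the left-hand side of \eqref{eq:equilibrium}, which proves that identity.

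Now let $\ell^2=|y|^2-r^2$. The inversion $x^*=y+\ell^2\frac{x-y}{|x-y|^2}$ satisfies
\[
r^2-|x^*|^2=\frac{\ell^2(r^2-|x|^2)}{|x-y|^2},\qquad|x^*-x_0^*|=\frac{\ell^2|x-x_0|}{|x-y|\,|x_0-y|},\qquad dx^*=\frac{\ell^{2n}\,dx}{|x-y|^{2n}}.
\]
In particular, it maps $B$ onto itself. Applying \eqref{eq:equilibrium} at $x_0^*$ and changing variables, we obtain
\[
1=\kappa\int_B(r^2-|x^*|^2)^{-a}|x^*-x_0^*|^{2a-n}\,dx^*=|x_0-y|^{n-2a}\int_B|x-x_0|^{2a-n}P_B(x,y)\,dx.\qedhere
\]
\end{proof}

The passage from balls to $\Omega$ is the main step of the proof.

\begin{proposition}[Sweeping onto $\Omega$]\label{prop:sweep}
There is a bounded linear operator $S:L^1(\R^n)\to L^1(\Omega)$ such that every $f\in L^1(\R^n)$ satisfies
\begin{equation}\label{eq:Sidentity}
I*Sf=I*f\qquad\text{a.e.~in }\Omega
\end{equation}
and
\begin{equation}\label{eq:Sbound}
|Sf(x)|\le|f(x)|+C\,d(x)^{-a}\int_{\Omega^c}\bigl(1+|x-y|^{a-n}\bigr)|f(y)|\,dy\qquad\text{for a.e.~}x\in\Omega.
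\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $f\in L^1(\R^n)\cap L^\infty(\R^n)$. By the Riesz representation theorem, the closed subspace $X_\Omega=\{v\in X:v=0\text{ a.e.~in }\Omega\}$ contains a unique $w$ with
\begin{equation}\label{eq:w}
\Ecal(w,v)=\int_{\R^n}fv\,dx\qquad\text{for all }v\in X_\Omega.
\end{equation}
We define $Sf:=\one_\Omega(f+J*w)$, which is linear in $f$. If $f$ vanishes outside $\Omega$, then $w=0$ and $Sf=f$. By linearity, we may thus assume that $f\ge0$ and $f=0$ in $\Omega$.\smallskip

\textit{Step 1: Interior balls.} For $B=B_r(z)\subset\Omega$ with $r\ge r_0$, let $u_B(x)=\int_{\Omega^c}P_B(x,y)f(y)\,dy$ for $x\in B$. This function is continuous in $B$. From $|y-z|^2-r^2\le|x-y|(|x-y|+2r)$ and $r^2-|x-z|^2\ge r(r-|x-z|)$, together with $2a<n$, we get
\begin{equation}\label{eq:uB}
0\le u_B(x)\le C\,(r-|x-z|)^{-a}\int_{\Omega^c}\bigl(1+|x-y|^{a-n}\bigr)f(y)\,dy\qquad\text{for }x\in B,
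\end{equation}
where $C$ depends only on $n$, $a$ and $r_0$. In particular, $u_B\in L^2(B)$. By \eqref{eq:E1}, the function $w_B:=I*(f-u_B)$ lies in $X$ and
\begin{equation}\label{eq:wB}
\Ecal(w_B,v)=\int_{\R^n}(f-u_B)v\,dx\qquad\text{for all }v\in X.
\end{equation}
Lemma~\ref{le:ball} and Tonelli's theorem show that $w_B=0$ in $B$. Comparing \eqref{eq:wB} with \eqref{eq:E3} for $v\in C_c^\infty(B)$ gives $J*w_B=u_B$, and by continuity this holds at every point of $B$.\smallskip

\textit{Step 2: Comparison.} Test \eqref{eq:w} with $(-w)^+$ and \eqref{eq:wB} with $(-w_B)^+$, which vanishes in $B$. Since $f\ge0$, the maximum principle \eqref{eq:E2} gives $w\ge0$ and $w_B\ge0$. Consequently, $(w-w_B)^+\in X_\Omega$, and subtracting the two equations yields $\Ecal(w-w_B,(w-w_B)^+)=0$. Thus $w\le w_B$, and therefore
\[
0\le Sf=J*w\le J*w_B=u_B\qquad\text{in }B.
\]
Given $x\in\Omega$, we choose $B$ as in (G1). Then \eqref{eq:uB} gives \eqref{eq:Sbound}.\smallskip

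\textit{Step 3: Equality of the potentials.} By \eqref{eq:Sbound} and Lemma~\ref{le:hardy}\,$(i)$, we have $Sf\in L^2(\Omega)$. For $\varphi\in C_c^\infty(\R^n)$, the function $\one_\Omega\varphi$ belongs to $X$, because
\[
\Ecal(\one_\Omega\varphi,\one_\Omega\varphi)\le\Ecal(\varphi,\varphi)+C\int_\Omega\varphi^2\,d^{-2a}\,dx<\infty.
\]
Hence $\one_{\Omega^c}\varphi\in X_\Omega$, and \eqref{eq:w} and \eqref{eq:E3} imply
\[
\Ecal(w,\varphi)=\Ecal(w,\one_{\Omega^c}\varphi)+\Ecal(w,\one_\Omega\varphi)=\int_{\R^n}(f-Sf)\varphi\,dx.
\]
In view of \eqref{eq:E1} and the density of $C_c^\infty(\R^n)$ in $X$, this means that $w=I*(f-Sf)$. As $w$ vanishes in $\Omega$, we obtain \eqref{eq:Sidentity}.\smallskip

\textit{Step 4: Extension to $L^1(\R^n)$.} The function $I*\one_\Omega$ is bounded on $\R^n$ and bounded away from zero on $\Omega$. Since $Sf\ge0$, integrating \eqref{eq:Sidentity} over $\Omega$ gives $\norm{Sf}_{L^1(\Omega)}\le C\norm f_{L^1(\R^n)}$. By linearity, such a bound holds on all of $L^1(\R^n)\cap L^\infty(\R^n)$, so $S$ extends to $L^1(\R^n)$. For $f\in L^1(\R^n)$, let $f_j=f\one_{\{|f|\le j\}}$. Then $Sf_j$, $I*Sf_j$ and $I*f_j$ converge in $L^1(\Omega)$ to $Sf$, $I*Sf$ and $I*f$. As $|f_j|\le|f|$, both \eqref{eq:Sidentity} and \eqref{eq:Sbound} carry over to $f$.
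\end{proof}

\subsection{Characterization of $\Nzero$}\label{sec:char}
We now return to the kernel $Q=I+R$. Fix $\chi\in C_c^\infty(\R^n)$ with $\chi=1$ on $\Omega$. For every $u\in L^1(\Omega_\delta)$, the function $R*u$ is smooth and
\begin{equation}\label{eq:R}
\norm{\chi\,(R*u)}_{C^2(\R^n)}\le C\norm u_{L^1(\Omega_\delta)}.
\end{equation}

\begin{lemma}[Smooth right-hand sides]\label{le:smooth}
For every $\varphi\in C^\infty(\R^n)$, there is a $v\in L^2(\Omega)$ with
\[
Q*v=\varphi\qquad\text{and}\qquad|v|\le C\norm{\chi\varphi}_{C^1(\R^n)}\,d^{-a}\qquad\text{a.e.~in }\Omega.
\]
\end{lemma}

\begin{proof}
Since $2a<1$, we have $|(-\Delta)^a(\chi\varphi)(x)|\le C\norm{\chi\varphi}_{C^1(\R^n)}(1+|x|)^{-n-2a}$. By Proposition~\ref{prop:sweep}, the function $T\varphi:=S\bigl((-\Delta)^a(\chi\varphi)\bigr)$ therefore satisfies
\begin{equation}\label{eq:T}
I*T\varphi=\varphi\qquad\text{and}\qquad|T\varphi|\le C\norm{\chi\varphi}_{C^1(\R^n)}\,d^{-a}\qquad\text{a.e.~in }\Omega.
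\end{equation}
As $d^{-a}\in L^2(\Omega)$, the linear operator $Kv:=T(R*v)$ is compact on $L^2(\Omega)$ by \eqref{eq:R}, \eqref{eq:T} and the Arzel\`a--Ascoli theorem. Moreover,
\[
Q*v=I*(v+Kv)\qquad\text{a.e.~in }\Omega.
\]
If $v+Kv=0$, then $Q*v=0$ in $\Omega$, and so $v=0$ by Lemma~\ref{le:Q}\,$(ii)$. According to the Fredholm alternative, $\mathrm{Id}+K$ has a bounded inverse on $L^2(\Omega)$. The function $v:=(\mathrm{Id}+K)^{-1}T\varphi$ then solves $Q*v=\varphi$ in $\Omega$, and $\norm v_{L^2(\Omega)}\le C\norm{\chi\varphi}_{C^1(\R^n)}$. The pointwise bound follows from $v=T(\varphi-R*v)$, \eqref{eq:R} and \eqref{eq:T}.
\end{proof}

We can now prove the main result.

\begin{theorem}[Characterization of $\Nzero$]\label{th:main}
Let $\Omega$ be a bounded $C^{1,1}$-domain. For every $c\in\R$ and $g\in L^1(\Gamma_\delta)$, problem \eqref{C} has a unique solution $h_{c,g}\in L^1(\Omega_\delta)$, and this solution satisfies \eqref{eq:pointwise}. Moreover, the following holds:
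\begin{itemize}
\item[$(i)$] If $p\in[1,\frac2{1-s})$, then $\norm{h_{c,g}}_{L^p(\Omega_\delta)}\le C\bigl(|c|+\norm g_{L^p(\Gamma_\delta)}\bigr)$ and
\[
\Nzero=\{h_{c,g}:c\in\R,\ g\in L^p(\Gamma_\delta)\}.
\]
\item[$(ii)$] If $p\in[\frac2{1-s},\infty]$, then
\[
\Nzero=\{h_{c,g}:c\in\R,\ g\in L^p(\Gamma_\delta)\}\cap L^p(\Omega_\delta)=N^{s,2,\delta}(\Omega)\cap L^p(\Omega_\delta).
\]
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Step 1: Existence.} The function $u:=g-Sg\in L^1(\Omega_\delta)$ equals $g$ in $\Gamma_\delta$. By \eqref{eq:split} and \eqref{eq:Sidentity}, it satisfies $Q*u=R*u$ a.e.~in $\Omega$. Let $v$ be given by Lemma~\ref{le:smooth} for $\varphi=c-R*u$. Then
\[
h:=g-Sg+v
\]
solves \eqref{C}. By \eqref{eq:R} and the boundedness of $S$, we have $|v|\le C(|c|+\norm g_{L^1(\Gamma_\delta)})d^{-a}$. Together with \eqref{eq:Sbound}, this gives \eqref{eq:pointwise}, since $1\le C|x-y|^{a-n}$ for $x\in\Omega$ and $y\in\Gamma_\delta$.\smallskip

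\textit{Step 2: Uniqueness.} The difference of two solutions is a function $h\in L^1(\Omega)$ with $Q*h=0$ a.e.~in $\Omega$. For $\varphi\in C_c^\infty(\Omega)$ and $v$ as in Lemma~\ref{le:smooth},
\[
\int_\Omega h\varphi\,dx=\int_\Omega h\,(Q*v)\,dx=\int_\Omega(Q*h)\,v\,dx=0.
\]
Here, Fubini's theorem applies because $Q*|v|\le I*|v|$ is bounded on $\Omega$ by Lemma~\ref{le:hardy}\,$(ii)$. Hence $h=0$.\smallskip

\textit{Step 3: Integrability.} For $p=1$, the estimate in $(i)$ follows from Step~1 and the boundedness of $S$. For $1<p<\frac1a=\frac2{1-s}$, it follows from \eqref{eq:pointwise} and Lemma~\ref{le:hardy}\,$(i)$ and $(iii)$. Finally, Lemma~\ref{le:Q}\,$(i)$ and Step~2 show, for every $p\in[1,\infty]$, that $\Nzero$ consists of those $h_{c,g}$ that lie in $L^p(\Omega_\delta)$. This proves the identities in $(i)$ and $(ii)$.
\end{proof}

The description by collar values and an average, cf.~\cite[Section~3.2]{KrS24}, is a direct consequence.

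\begin{corollary}[Isomorphisms with $\R\times L^p(\Gamma_\delta)$]\label{cor:iso}
The bounded linear maps $\Phi,\Psi:\Nzero\to\R\times L^p(\Gamma_\delta)$ given by
\[
\Phi(h)=\Bigl(\int_\Omega Q*h\,dx,\ h|_{\Gamma_\delta}\Bigr)\qquad\text{and}\qquad\Psi(h)=\Bigl(\int_\Omega h\,dx,\ h|_{\Gamma_\delta}\Bigr)
\]
are injective for all $p\in[1,\infty]$, and they are isomorphisms for $p\in[1,\frac2{1-s})$.
\end{corollary}

\begin{proof}
The function $e:=h_{1,0}$ lies in $L^2(\Omega)\setminus\{0\}$, so $m:=\int_\Omega e\,dx=\int_\Omega e\,(Q*e)\,dx>0$ by Lemma~\ref{le:Q}\,$(ii)$. By uniqueness, $h_{c,g}=ce+h_{0,g}$. Thus $\Phi(h_{c,g})=(c|\Omega|,g)$ and $\Psi(h_{c,g})=(cm+\int_\Omega h_{0,g}\,dx,\,g)$, and the claims follow from Theorem~\ref{th:main}.
\end{proof}

\begin{remark}[More general domains]
The regularity of $\partial\Omega$ has entered only through (G1) and (G2). Theorem~\ref{th:main} and Corollary~\ref{cor:iso} therefore hold for every bounded domain with these two properties.
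\end{remark}

\subsection{Sharpness of the exponents}\label{sec:sharp}
For smooth domains, \cite[Remarks~3.7 and~3.13]{KrS24} deduce from~\cite{Gru15} that surjectivity fails when $p\ge\frac2{1-s}$. Comparison with exterior balls gives this for every bounded $C^{1,1}$-domain. We use Getoor's formula~\cite{Get61}, see also~\cite[Section~1]{RoS14}: there is a constant $\kappa'=\kappa'(n,a)>0$ such that $\eta(y)=\kappa'\bigl((r^2-|y-z|^2)^+\bigr)^a$ lies in $X$ and satisfies $\Ecal(\eta,v)=\int_{\R^n} v\,dy$ for all $v\in X$ that vanish outside $B_r(z)$.

\begin{proposition}[Blow-up at the boundary]
There is a $g\in L^\infty(\Gamma_\delta)$ such that $h_{0,g}\ge C^{-1}d^{-a}-C$ a.e.~in $\Omega$. In particular, neither $\Phi$ nor $\Psi$ is surjective for $p\in[\frac2{1-s},\infty]$.
\end{proposition}

\begin{proof}
Let $f=\one_{\Gamma_\delta}$, and let $w\ge0$ solve \eqref{eq:w}. By the uniform exterior ball condition, there is an $r>0$ such that each point of $\partial\Omega$ lies on the boundary of a ball $B_r(z)\subset\Gamma_\delta$. Given $x\in\Omega$ with $d(x)<r$, take such a ball at a boundary point closest to $x$. The function $(\eta-w)^+$ vanishes outside $B_r(z)$, so $\Ecal(\eta-w,(\eta-w)^+)=0$, and $w\ge\eta$ by \eqref{eq:E2}. The ball $B_r(z)$ contains a ball of radius $d(x)/2$ whose points $y$ satisfy $r-|y-z|\ge d(x)/2$ and $|x-y|\le3d(x)$. Integrating over this smaller ball, we find
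\[
Sf(x)\ge (J*\eta)(x)\ge C^{-1}d(x)^{-a}.
\]

Set $u=Sf-f$, so that $Q*u=R*u$ a.e.~in $\Omega$. We apply Lemma~\ref{le:smooth} to $\varphi=R*u$, with a ball containing $\overline{\Omega_\delta}$ in place of $\Omega$. The resulting $v$ is bounded on $\Omega_\delta$. Hence, $h=u-\one_{\Omega_\delta}v$ solves \eqref{C} with $c=0$ and bounded $g$, and it obeys the stated lower bound.

Since $\int_\Omega d^{-1}\,dx=\infty$, we have $h\notin L^{1/a}(\Omega_\delta)$. As $\Phi$ and $\Psi$ are injective on $N^{s,1,\delta}(\Omega)$, the elements $\Phi(h)$ and $\Psi(h)$ of $\R\times L^\infty(\Gamma_\delta)$ have no preimage in $\Nzero$ for $p\ge\frac1a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFLY} B.~Abdellaoui, A.~J. Fern\'andez, T.~Leonori, and A.~Younes. Global fractional Calder\'on--Zygmund regularity. arXiv:2107.06535, 2021.

\bibitem{AbG23} H.~Abels and G.~Grubb. Fractional-order operators on nonsmooth domains. \emph{J. Lond. Math. Soc. (2)}, 107:1297--1350, 2023.

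\bibitem{BCM23} J.~C. Bellido, J.~Cueto, and C.~Mora-Corral. Non-local gradients in bounded domains motivated by continuum mechanics: fundamental theorem of calculus and embeddings. \emph{Adv. Nonlinear Anal.}, 12:20220316, 2023.

\bibitem{BGS26} J.~C. Bellido, G.~Garc\'ia-S\'aez, and H.~Sch\"onberger. Intrinsic characterizations of Bessel potential spaces on domains using fractional gradients. arXiv:2611.41015, 2026.

\bibitem{BGR61} R.~M. Blumenthal, R.~K. Getoor, and D.~B. Ray. On the distribution of first hits for the symmetric stable processes. \emph{Trans. Amer. Math. Soc.}, 99:540--554, 1961.

\bibitem{BGV21} L.~Brasco, D.~G\'omez-Castro, and J.~L. V\'azquez. Characterisation of homogeneous fractional Sobolev spaces. \emph{Calc. Var. Partial Differential Equations}, 60:60, 2021.

\bibitem{ChS98} Z.-Q. Chen and R.~Song. Estimates on Green functions and Poisson kernels for symmetric stable processes. \emph{Math. Ann.}, 312:465--501, 1998.

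\bibitem{CKS23} J.~Cueto, C.~Kreisbeck, and H.~Sch\"onberger. A variational theory for integral functionals involving finite-horizon fractional gradients. \emph{Fract. Calc. Appl. Anal.}, 26:2001--2056, 2023.

\bibitem{FLP26} M.~Foss, A.~Larios, and M.~Pieper. Nonlocal boundary conditions for truncated-fractional differential equations posed on bounded domains. arXiv:2609.27002, 2026.

\bibitem{Get61} R.~K. Getoor. First passage times for symmetric stable processes in space. \emph{Trans. Amer. Math. Soc.}, 101:75--90, 1961.

\bibitem{Gru15} G.~Grubb. Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators. \emph{Adv. Math.}, 268:478--528, 2015.

\bibitem{Gru23} G.~Grubb. Resolvents for fractional-order operators with nonhomogeneous local boundary conditions. \emph{J. Funct. Anal.}, 284:109815, 2023.

\bibitem{IkW62} N.~Ikeda and S.~Watanabe. On some relations between the harmonic measure and the L\'evy measure for a certain class of Markov processes. \emph{J. Math. Kyoto Univ.}, 2:79--95, 1962.

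\bibitem{KrS24} C.~Kreisbeck and H.~Sch\"onberger. Non-constant functions with zero nonlocal gradient and their role in nonlocal Neumann-type problems. \emph{Nonlinear Anal.}, 249:113642, 2024. arXiv:2402.11308.

\bibitem{Kul97} T.~Kulczycki. Properties of Green function of symmetric stable processes. \emph{Probab. Math. Statist.}, 17:339--364, 1997.

\bibitem{Lan72} N.~S. Landkof. \emph{Foundations of Modern Potential Theory}. Springer, 1972.

\bibitem{MaY26} W.~Ma and S.~Yang. Optimal global Sobolev estimates for fractional Dirichlet problems in bounded Lipschitz domains. arXiv:2610.05753, 2026.

\bibitem{Rie38} M.~Riesz. Int\'egrales de Riemann--Liouville et potentiels. \emph{Acta Sci. Math. (Szeged)}, 9:1--42, 1938.

\bibitem{RoS14} X.~Ros-Oton and J.~Serra. The Dirichlet problem for the fractional Laplacian: regularity up to the boundary. \emph{J. Math. Pures Appl.}, 101:275--302, 2014.

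\bibitem{Ste70} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{Str67} R.~S. Strichartz. Multipliers on fractional Sobolev spaces. \emph{J. Math. Mech.}, 16:1031--1060, 1967.

\end{thebibliography}

\end{document}
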